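\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\PCPP}{\mathsf{PCPP}}
\newcommand{\PCU}{\mathsf{PCU}}
\newcommand{\PCUSS}{\mathsf{PCUSS}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}

\title{Hard properties with linear-length PCPPs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Fischer, Levi and Rothblum showed that for every fixed $\ell$ there is a property of $n$-bit strings that takes $\Omega(n)$ queries to test, but has a constant-query $\PCPP$ of length $O(n\log^{(\ell)}n)$, where $\log^{(\ell)}$ is the $\ell$-fold iterated logarithm. We give a short elementary proof of a stronger statement, in which the length is at most $n/2$. This is optimal up to a constant factor. The property is the image of a sparse matrix, and the $\PCPP$ proof is a preimage of the input. The argument consists of two union bounds and uses no $\PCP$ machinery.

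The secret sharing form of their theorem follows by the same argument, also with linear length. So do stronger versions of their separations of standard testing from tolerant and erasure-resilient testing.
\end{abstract}

\section{Introduction}

A probabilistically checkable proof of proximity ($\PCPP$) \cite{BGHSV06,DR06} convinces a verifier that an input is close to having a property, although the verifier reads only a few bits of the input and of the proof. These systems are a basic component of $\PCP$ constructions, and much effort has gone into making them short. The results of Ben-Sasson and Sudan \cite{BS08} and Dinur \cite{Din07} give constant-query $\PCPP$s whose length is quasilinear in the size of a circuit deciding the property.

One might expect the properties that are hardest to test without a proof to need the longest proofs. Ben-Eliezer, Fischer, Levi and Rothblum \cite{BFLR20} examined this expectation through the following question.

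\begin{quote}
\emph{How short can a constant-query $\PCPP$ be for a property of $n$-bit strings whose testing requires $\Omega(n)$ queries?}
\end{quote}

They observed that the length must be $\Omega(n)$ \cite[Proposition 2.10]{BFLR20}. Their main theorem states that length $O(n\log^{(\ell)}n)$ is attainable for every fixed $\ell$. It is proved by an $\ell$-level recursive encoding with low degree polynomials, which invokes the quasilinear $\PCPP$ of \cite{BS08,Din07} at each level.

\subsection{Our Results}

We prove their theorem directly from the definitions, and with linear length.

\begin{theorem}[informal restatement of Theorem~\ref{thm:main}]\label{thm:intro}
For every $n\ge1000$ there is a property $\calP\subseteq\zo^n$ such that every $1/20$-tester for $\calP$ makes more than $n/1000$ queries, while $\calP$ has a constant-query $\PCPP$ of length at most $n/2$.
\end{theorem}

This implies \cite[Theorem 1.1]{BFLR20} for all $\ell$ at once. For detection radius $\eps$ and constant soundness, our verifier makes $O(1/\eps)$ queries, compared with $(2^\ell/\eps)^{O(\ell)}$ there. As in \cite{BFLR20}, the property can be made decidable in polynomial time (Subsection~\ref{subsec:uniform}). The other results of that paper improve as well.

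\paragraph{Tolerant and Erasure-Resilient Testing.}
A tolerant tester \cite{PRR06} must also accept inputs that are close to the property, and an erasure-resilient tester \cite{DRTV18} must cope with input bits that are missing. In \cite{BFLR20} it is shown that a property of $N$-bit strings with a constant-query tester can require $N/(\log^{(\ell)}N)^{O(1)}$ queries in both models. We replace the denominator by a function that grows as slowly as one wishes.

\begin{theorem}[informal restatement of Theorem~\ref{thm:sep}]
Let $s=s(N)$ be a positive integer with $s=o(N)$. There is a property of $N$-bit strings that is $\eps$-testable with $O(1/\eps)$ queries for every $\eps>0$, but requires $\Omega(N/s)$ queries from any $1/60$-tester that tolerates a $1/s$ fraction of errors, or a $1/s$ fraction of erasures.
\end{theorem}

\paragraph{Secret Sharing.}
The formal version of the main theorem of \cite{BFLR20} (Theorem 5.2 there) concerns a \emph{probabilistically checkable unveiling of a shared secret} ($\PCUSS$). This is a randomized encoding of a $k$-bit secret by $n$ bits. A small constant fraction of the encoding reveals nothing, and yet a claimed value of the secret can be checked with a constant number of queries when a proof is supplied. We prove Theorem~\ref{thm:intro} in this form, with proof length at most $n/2$, for all $k\le n/5$.

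\subsection{Techniques}

The approach of \cite{BFLR20} starts from a hard property, that of being a low degree polynomial, and works to shorten its $\PCPP$. We start from a family of properties that have short $\PCPP$s for a trivial reason, and pick a hard one among them.

Let $A$ be an $n\times\lfloor n/2\rfloor$ matrix over $\mathrm{GF}(2)$ with at most four ones in each row, and let $\calP$ be its image. The proof for an input $v\in\calP$ is a string $\pi$ with $v=A\pi$. The verifier checks one random coordinate of this equation, which takes five queries. \emph{Every} string $\pi$, honest or not, describes some member $A\pi$ of $\calP$. Hence the proof itself needs no testing, and the verifier rejects with probability at least $\dist(v,\calP)$.

If the ones of $A$ are placed at random, then with positive probability any $n/1000$ rows are linearly independent. Any $n/1000$ bits of a random member of $\calP$ are then uniform, and the same holds for every coset of $\calP$. Since $\calP$ is small, some coset is far from it. A tester making at most $n/1000$ queries cannot tell this coset from $\calP$. To share a secret, we let the secret select the coset.

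\subsection{Related work}

\paragraph{Short $\PCPP$s.}
The closest work is \cite{BFLR20}, from which we take the problem and the definitions, but no lemma. The bottom level of its recursion encodes a secret by a coset of a dense random code, and obtains a polynomial-length proof from a general $\PCPP$. Our ensemble is that one with the generator matrix of the code made sparse. Once this is done, the general $\PCPP$ and the recursion are unnecessary, and so is the auxiliary notion of $\mathsf{Spiel}$-$\PCU$ that links its levels, which we do not treat. Our result has no bearing on linear-length $\PCP$s for general circuits, for which Gay and Jeronimo \cite{GJ26} recently obtained length $O(n\log n)$.

\paragraph{Sparse matrices.}
Lemma~\ref{lem:A} is a form of Gallager's theorem that low-density parity-check (LDPC) codes can have linear distance \cite{Gal63}. Bogdanov, Obata and Trevisan \cite{BOT02} used such matrices to prove a linear lower bound for testing satisfiability of sparse linear systems, and our lower bound is essentially their argument. Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05} showed that random LDPC codes, which are kernels rather than images of sparse matrices, are hard to test. Our contribution is the observation that the image comes with an optimal $\PCPP$ for free. We are not aware of an earlier use of it for this question.

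\paragraph{Coset coding.}
Hiding a secret in the choice of a coset is a standard technique for wiretap channels \cite{OW84} and for secret sharing \cite{CCGHV07}. It has been applied to duals of LDPC codes, for example in \cite{SSTBM10}.

\paragraph{Separations.}
The method of repeating an input and appending its $\PCPP$ proof is due to Fischer and Fortnow \cite{FF06}. It was adapted to erasures in \cite{DRTV18}, and is also the method of \cite{BFLR20}.

\section{Preliminaries}

We identify $\zo$ with $\mathrm{GF}(2)$. The \emph{weight} of a string is its number of ones, $v|_Q$ is the restriction of $v$ to a set $Q$ of coordinates, and $\sqcup$ denotes concatenation. We write $\dist$ for relative Hamming distance. A string $v$ is \emph{$\eps$-far} from a set $\calP$ if $\dist(v,u)>\eps$ for all $u\in\calP$, and \emph{$\eps$-close} to it otherwise.

\subsection{Proofs of proximity}

\begin{definition}[$\PCPP$]
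A \emph{$q(\eps,\delta)$-query, length-$t$ $\PCPP$} for $\calP\subseteq\zo^n$ is a randomized verifier that receives $\eps,\delta\in(0,1)$ and makes at most $q(\eps,\delta)$ queries to $v\in\zo^n$ and $\pi\in\zo^t$, subject to two conditions.
\begin{enumerate}
\item (Completeness) For each $v\in\calP$, some $\pi$ makes the verifier accept with probability $1$, for all $\eps,\delta$.
\item (Soundness) For each $v$ that is $\eps$-far from $\calP$, every $\pi$ makes the verifier reject with probability greater than $\delta$.
\end{enumerate}
\end{definition}

\subsection{Testing models}

Testers are randomized, may be adaptive, and must give the required answer with probability at least $2/3$. An \emph{$\eps$-tester} for $\calP$ accepts members of $\calP$ and rejects strings that are $\eps$-far from it. An \emph{$(\eps_0,\eps_1)$-tolerant tester} accepts strings that are $\eps_0$-close and rejects those that are $\eps_1$-far. An \emph{$\alpha$-erasure-resilient $\eps$-tester}, where $\alpha+\eps<1$, gets a string in which at most an $\alpha$ fraction of the bits are replaced by $\bot$. It accepts if some way of filling in these bits gives a member of $\calP$, and rejects if every way gives an $\eps$-far string.

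The following standard fact handles adaptivity.

\begin{lemma}\label{lem:adaptive}
Let $\mathbf v\in\zo^n$ be a random string such that $\mathbf v|_Q$ is uniform whenever $|Q|\le q$. An algorithm making at most $q$ queries accepts $\mathbf v$ with the same probability as it accepts a uniform string.
\end{lemma}

\begin{proof}
Fixing the coins turns the algorithm into a decision tree. A given leaf is reached exactly when the input has prescribed values on some set $Q$ with $|Q|\le q$. This has probability $2^{-|Q|}$ under both distributions.
\end{proof}

\section{Code Ensembles}

The next two definitions are from \cite{BFLR20}.

\begin{definition}[Code ensemble]
A \emph{code ensemble} $\calE$ assigns to each $w\in\zo^k$ a nonempty set $\calE(w)\subseteq\zo^n$ of encodings. Its \emph{distance} is the least distance between encodings of two different values. It has the \emph{$\zeta$-shared secret} property if for every $Q\subseteq[n]$ with $|Q|\le\zeta n$, the restriction to $Q$ of a uniformly random member of $\calE(w)$ has a distribution that does not depend on $w$.
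\end{definition}

\begin{definition}[$\PCU$ and $\PCUSS$]
A \emph{$q(\eps,\delta)$-query, length-$t$ probabilistically checkable unveiling} ($\PCU$) for $\calE$ is a verifier that, given $w\in\zo^k$ explicitly, acts as a $q(\eps,\delta)$-query, length-$t$ $\PCPP$ for $\calE(w)$. It is called a $\PCUSS$ if $\calE$ also has the $\zeta$-shared secret property for a constant $\zeta>0$.
\end{definition}

\subsection{Constructing the ensemble}

Fix $n\ge1000$ and $1\le k\le n/5$, and put $m=\lfloor n/2\rfloor$. We need two matrices. The first will hide the secret, and the second will keep different secrets apart.

\begin{lemma}\label{lem:A}
There is a matrix $A\in\zo^{n\times m}$ whose rows have weight at most four, and in which every set of at most $n/1000$ rows is linearly independent.
\end{lemma}

\begin{proof}
Let each row be the sum of four unit vectors, where all $4n$ indices of these vectors are drawn from $[m]$ uniformly and independently. We bound the probability that some nonempty set of at most $n/1000$ rows sums to zero.

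If a given set of $s$ rows sums to zero, then every element of $[m]$ occurs an even number of times among its $4s$ indices. These indices can therefore be matched into $2s$ pairs of equal ones. There are $(4s-1)(4s-3)\cdots1\le(4s)^{2s}$ perfect matchings, and each one consists of equal pairs with probability $m^{-2s}\le(3/n)^{2s}$. There are $\binom ns\le(en/s)^s$ sets of $s$ rows, so the probability in question is at most
\[
\sum_{1\le s\le n/1000}\Big(\frac{en}{s}\Big)^{s}\Big(\frac{12s}{n}\Big)^{2s}
=\sum_{1\le s\le n/1000}\Big(\frac{144e\,s}{n}\Big)^{s}
\le\sum_{s\ge1}0.4^{\,s}<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B}
For every $A\in\zo^{n\times m}$ there is $B\in\zo^{n\times k}$ such that $A\pi+Bw$ has weight greater than $n/20$ for all $\pi\in\zo^m$ and all nonzero $w\in\zo^k$.
\end{lemma}

\begin{proof}
Draw $B$ uniformly. For fixed $\pi$ and $w\ne0$, the string $A\pi+Bw$ is uniform in $\zo^n$. At most $2^{H(1/20)n}\le2^{0.29n}$ strings have weight at most $n/20$, where $H$ is the binary entropy function. By a union bound over $\pi$ and $w$, the matrix $B$ fails with probability at most $2^{n/2+n/5}\cdot2^{-0.71n}=2^{-n/100}<1$.
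\end{proof}

\begin{definition}[The ensemble and the property]\label{def:E}
Fix $A$ as in Lemma~\ref{lem:A}, and then $B$ as in Lemma~\ref{lem:B}. Define
\[
\calE(w)=\{A\pi+Bw:\pi\in\zo^m\}\qquad\text{and}\qquad\calP=\calE(0^k)=\{A\pi:\pi\in\zo^m\}.
\]
\end{definition}

\section{$\PCUSS$ construction}

We can now state the main theorem in full.

\begin{theorem}\label{thm:main}
Let $n\ge1000$ and $1\le k\le n/5$, and put $q(\eps,\delta)=5\big\lceil\frac1\eps\ln\frac1{1-\delta}\big\rceil$.
\begin{enumerate}
\item The ensemble $\calE$ has distance greater than $1/20$, and has a $q(\eps,\delta)$-query, length-$\lfloor n/2\rfloor$ $\PCUSS$ with $\zeta=1/1000$.
\item The property $\calP$ has a $q(\eps,\delta)$-query, length-$\lfloor n/2\rfloor$ $\PCPP$, and for $\eps\le1/20$ every $\eps$-tester for $\calP$ makes more than $n/1000$ queries.
\end{enumerate}
\end{theorem}

\subsection{The verifier}

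\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Input:} Parameters $\eps,\delta\in(0,1)$, a value $w\in\zo^k$, and oracles $v\in\zo^n$ and $\pi\in\zo^m$.
\begin{enumerate}
\item Repeat $r=\big\lceil\frac1\eps\ln\frac1{1-\delta}\big\rceil$ times: draw $i\in[n]$ uniformly, and \textbf{Reject} if $v_i\ne(A\pi)_i+(Bw)_i$.
\item If no round rejected, \textbf{Accept}.
\end{enumerate}
\vspace{-0.3cm}
\end{framed}
\vspace{-0.4cm}
\caption{The verifier for $\calE$.}\label{fig:verifier}
\end{figure}

\begin{lemma}\label{lem:verifier}
The procedure in Figure~\ref{fig:verifier} is a $q(\eps,\delta)$-query, length-$m$ $\PCU$ for $\calE$.
\end{lemma}

\begin{proof}
A round reads $v_i$ and at most four bits of $\pi$. Computing $(Bw)_i$ takes no queries, as $w$ is given. If $v\in\calE(w)$, then $v=A\pi+Bw$ for some $\pi$, and with this proof no round rejects.

Suppose that $v$ is $\eps$-far from $\calE(w)$, and let $\pi$ be arbitrary. A round rejects with probability $\dist(v,A\pi+Bw)$, which exceeds $\eps$ because $A\pi+Bw\in\calE(w)$. The verifier thus accepts with probability less than $(1-\eps)^r\le e^{-\eps r}\le1-\delta$.
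\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:uniform}
Let $w\in\zo^k$, and let $\mathbf v$ be a uniformly random member of $\calE(w)$. Then $\mathbf v|_Q$ is uniform for every $Q\subseteq[n]$ with $|Q|\le n/1000$.
\end{lemma}

\begin{proof}
An affine map sends the uniform distribution to the uniform distribution on its image. Hence we may take $\mathbf v=A\boldsymbol\pi+Bw$ for a uniform $\boldsymbol\pi$. The rows of $A$ indexed by $Q$ are linearly independent, so the affine map $\pi\mapsto(A\pi+Bw)|_Q$ is onto $\zo^Q$, and $\mathbf v|_Q$ is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Encodings of $w\ne w'$ differ by a string of the form $A\pi+B(w+w')$, so Lemma~\ref{lem:B} gives the distance. Lemma~\ref{lem:uniform} gives the shared secret property. Lemma~\ref{lem:verifier} gives the $\PCU$, and its case $w=0^k$ is the $\PCPP$ for $\calP$.

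For the lower bound, fix $w\ne0^k$ and $\eps\le1/20$. Every member of $\calE(w)$ is $\eps$-far from $\calP=\calE(0^k)$. So an $\eps$-tester accepts a random member of $\calE(0^k)$ with probability at least $2/3$, and a random member of $\calE(w)$ with probability at most $1/3$. If it made at most $n/1000$ queries, these probabilities would be equal, by Lemmas~\ref{lem:uniform} and~\ref{lem:adaptive}.
\end{proof}

\subsection{Uniformity}\label{subsec:uniform}

Theorem~\ref{thm:main}, like the theorem it strengthens, makes no claim about running time, and suitable matrices can be found by exhaustive search. The construction of \cite{BFLR20} can, however, be carried out in polynomial time. We explain how to match this. Nothing else in the paper depends on this subsection.

The property $\calP$ and its verifier involve only $A$, and for $A$ an explicit expander suffices. By \cite{CRVW02} (see \cite{Gol24} for a simpler construction of such expanders), there are constants $d$ and $\mu>0$ with the following feature. For every large power of two $n'$, one can compute in polynomial time a bipartite graph with $n'$ left vertices of degree $d$ and $n'/4$ right vertices, in which every set $S$ of at most $\mu n'$ left vertices has at least $\frac34d|S|$ neighbors.

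Take $n\le n'<2n$, keep $n$ of the left vertices, and let $A$ be the biadjacency matrix modulo $2$, padded with zero columns to width $m$. A nonempty set $S$ of at most $\mu n$ left vertices has more than $d|S|/2$ neighbors. Some neighbor therefore receives exactly one edge from $S$, and the rows in $S$ do not sum to zero. This gives Lemma~\ref{lem:A}, and hence Theorem~\ref{thm:main}, with $d$, $d+1$ and $\mu$ in place of $4$, $5$ and $1/1000$. Gaussian elimination decides membership in $\calP$ and finds the proof.

The ensemble also involves $B$, and a random $B$ works except with probability $2^{-n/100}$. We know how to make the ensemble deterministic in polynomial time only with a much deeper tool, the good quantum LDPC codes of \cite{PK22}. For infinitely many $n$, these provide an explicit $n\times O(n)$ matrix $A$ with rows of weight $O(1)$ and image $\calP$, and an explicit subspace $C\supseteq\calP$ with $\dim C-\dim\calP=\Omega(n)$, such that all vectors in $C\setminus\calP$ and in $\calP^\perp\setminus C^\perp$ have weight $\Omega(n)$. Let the columns of $B$ be vectors of $C$ that are independent modulo $\calP$. The first weight bound gives the distance. The second says that $C$ and $\calP$ have the same projection to any set of at most $\zeta n$ coordinates, for a constant $\zeta>0$, which gives the shared secret property. The verifier is unchanged, and the proof length is $O(n)$.

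\section{Separations of testing models}

\begin{theorem}\label{thm:sep}
Let $N$ and $s$ be positive integers with $n=\lfloor N/(s+1)\rfloor\ge1000$. There is a property $\calQ\subseteq\zo^N$ satisfying the following.
\begin{enumerate}
\item For every $\eps\in(0,1)$, it has an $\eps$-tester making at most $5\lceil2/\eps\rceil$ queries.
\item For $1/s\le\eps_0<\eps_1\le1/60$, every $(\eps_0,\eps_1)$-tolerant tester for $\calQ$ makes more than $n/1000$ queries.
\item For $\alpha\ge1/s$ and $\eps\le1/60$ with $\alpha+\eps<1$, every $\alpha$-erasure-resilient $\eps$-tester for $\calQ$ makes more than $n/1000$ queries.
\end{enumerate}
\end{theorem}

Taking $s=\lceil(\log^{(\ell)}N)^2\rceil$ gives Theorems 6.1 and 6.2 of \cite{BFLR20}, since for large $N$ every constant $\eps_0>0$ and every $\alpha=\Omega(1/\log^{(\ell)}N)$ is at least $1/s$. Taking $s$ constant gives an $\Omega(N)$ lower bound for any tolerance or erasure rate that is fixed in advance.

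\begin{proof}
Let $A$, $m$ and $\calP\subseteq\zo^n$ be as in Definition~\ref{def:E}, and write $v^s$ for the concatenation of $s$ copies of $v$. Put $p=N-sn-m$, which is nonnegative, and define
\[
\calQ=\{(A\pi)^s\sqcup\pi\sqcup u\;:\;\pi\in\zo^m,\ u\in\zo^p\}.
\]

To test an input $x=y\sqcup\pi\sqcup u$ with $|y|=sn$, compare it with $x'=(A\pi)^s\sqcup\pi\sqcup u$ at $\lceil2/\eps\rceil$ independent uniform positions, and reject on any disagreement. Each comparison takes at most five queries to $x$. If $x\in\calQ$, then $x=x'$. If $x$ is $\eps$-far from $\calQ$, then $\dist(x,x')>\eps$ because $x'\in\calQ$, so $x$ is accepted with probability at most $e^{-2}<1/3$.

For the lower bounds, map $v\in\zo^n$ to $v^s\sqcup0^m\sqcup0^p$ in the tolerant case, and to $v^s\sqcup\bot^m\sqcup0^p$ in the erasure-resilient case. The middle block is at most a $1/s$ fraction of the string. If $v\in\calP$, then rewriting this block yields a member of $\calQ$. If $v$ is $1/20$-far from $\calP$, then every string that begins with $v^s$ differs from every member of $\calQ$ in more than $sn/20$ positions. Such a string is $1/60$-far from $\calQ$, as $N<(s+1)(n+1)\le3sn$.

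A query to the new string costs at most one query to $v$. Either kind of tester therefore yields a $1/20$-tester for $\calP$ with no more queries, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
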